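\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Gz}{\Gamma_{00}}
\newcommand{\Gd}{\Gamma_{00}^{(2)}}
\newcommand{\Gt}{\Gamma_{000}}
\newcommand{\Gf}{\Gamma_{11}}
\newcommand{\sing}{\mathrm{Sing}\,\Theta}
\newcommand{\spansing}{\langle \mathrm{Sing}\,\Theta\rangle}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\pic}{Pic}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title{Short proofs for $2\theta$-divisors singular along $C-C$}
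\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $C$ be a non-hyperelliptic compact Riemann surface of genus $g\geq 3$,
with Jacobian $JC$ and theta divisor $\Theta\subset\pic^{g-1}(C)$. The
singular points of $\Theta$ are the line bundles $\xi$ with $h^0(\xi)\geq 2$.
Second order theta functions are even and form a space
$V=H^0(JC,\cO(2\Theta_0))$ of dimension $2^g$. Each $\xi\in\pic^{g-1}(C)$
determines one of them up to a scalar, namely
$$F_\xi(z)=\theta(\xi+z)\,\theta(\xi-z).$$
We write $\spansing\subset V$ for the span of the $F_\xi$ with $\xi\in\sing$.

Van Geemen and van der Geer \cite{GG} studied the space $\Gz\subset V$ of
functions of multiplicity at least $4$ at the origin. We take two of its
basic properties as known (\cite{GG}, \cite{W} Prop.~4.8):
\begin{equation}\label{known}
\codim\Gz=1+\binom{g+1}{2},\qquad\qquad
f\in\Gz\iff f|_{C-C}=0 .
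\end{equation}
Here $C-C=\{\cO(p-q)\}\subset JC$. Similarly we put
$C_2-C_2=\{\cO(p+q-r-s)\}$. Continuing work of Gunning \cite{Gu}, Pauly and
Previato \cite{PP} compared the subspaces
\begin{align*}
\Gd&=\{f\in\Gz \mid \mult_z f\geq 2 \text{ for all } z\in C-C\},\\
\Gf&=\{f\in\Gz \mid f \text{ vanishes on } C_2-C_2\},\\
\Gt&=\{f\in\Gz \mid \mult_0 f\geq 6\}.
\end{align*}
The main purpose of this paper is to give a short proof of their first
theorem.

\begin{thm}[\cite{PP} Thm.~1.1]\label{A}
If $C$ is non-hyperelliptic, then
\begin{enumerate}
\item[(1)] the gradient along $C-C$ induces a canonical isomorphism
$$\Gz/\Gd\cong\Lambda^3H^0(K),$$
\item[(2)] $\Gd=\spansing$.
\end{enumerate}
\end{thm}

The proof of (1) in \cite{PP} follows a method of van Geemen and Izadi
\cite{GI}. It needs two families of stable bundles, the incidence relations
between them, a theorem of Izadi on tangent spaces along $C-C$, and Gunning's
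theorem that the gradient is a skew-symmetric tensor. Part (2) is then
obtained by quoting the dimension of $\spansing$ from \cite{GI}.

We keep one of the two families, the bundles with three sections of
\cite{GI}, and differentiate their theta functions. The result is a
$3\times3$ determinant, which shows that $\dim\Gz/\Gd\geq\binom g3$
(section~2). The inequality $\dim\Gz/\spansing\leq\binom g3$ then gives both
parts at once (section~4), and Gunning's theorem comes out as a consequence.
The second inequality is due to van Geemen and Izadi, and we claim no novelty
for it. It is proved in full in section~3, from the exact sequence used by
Green \cite{Gr} (see also \cite{SV}).

\bigskip

The second theorem of \cite{PP} can be treated in the same spirit
(section~5). Let $I(n)$ be the space of forms of degree $n$ vanishing on the
canonical curve.

\begin{thm}[\cite{PP} Thm.~1.2]\label{B}
If moreover $C$ is not trigonal, then restriction to $C_2-C_2$ induces a
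canonical isomorphism
$$\Gd/\Gf\cong\sym^2I(2).$$
\end{thm}

Here the strategy is that of \cite{PP}: one applies a construction of Brivio
and Verra \cite{BV} to combinations of Petri's quadrics. We obtain all the
required bundles from one explicit $4\times4$ matrix, the plane quintic being
treated separately as in \cite{PP}. Petri's theorem replaces the dimension
counts for special divisors and the bi-elliptic case, and neither extension
spaces nor stability are needed.

\bigskip

The third theorem of \cite{PP} asserts that $\Gf\subset\Gt\subset\Gd$ and that
$\Gt/\Gf$ is isomorphic to the kernel of the multiplication map
$m:\sym^2I(2)\to I(4)$. In large genus this is incompatible with the first
two theorems. In section~6 we prove a corrected statement and give the
counterexample.

\begin{thm}\label{Cthm}
\begin{enumerate}
\item[(1)] If $C$ is non-hyperelliptic, then $\Gf\subset\Gt\cap\Gd$ and there
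is a canonical injection
$$(\Gt\cap\Gd)/\Gf\hookrightarrow\ker m .$$
It is an isomorphism if $C$ is not trigonal.
\item[(2)] If $C$ is a general curve of even genus $g\geq40$, then
$$\dim\Gt/\Gf>\dim\ker m\qquad\text{and}\qquad\Gt\not\subset\Gd .$$
\end{enumerate}
\end{thm}

\bigskip

{\em Notation.}
\begin{itemize}
\item $K$ is the canonical bundle of $C$, and $C_n$ is the $n$-th symmetric
product.
\item The cotangent spaces of $JC$ are identified with $H^0(K)$.
\item $H^0(K)^{\otimes n}$ is identified with $H^0(C^n,K^{\boxtimes n})$.
A quadric $Q$ is identified with its polar form $Q(p,q)$, so that $I(2)$
consists of the symmetric sections of $K\boxtimes K$ vanishing on the
diagonal $\Delta$.
\item References to \cite{PP} are to the arXiv text.
\end{itemize}

\section{Theta functions of rank 2 bundles}

\subsection{Preliminaries}

\begin{lem}\label{const}
A meromorphic function on $C\times C$ whose polar divisor is supported on
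$\Delta$ is constant.
\end{lem}

\begin{proof}
Otherwise its zero divisor does not contain $\Delta$ and is linearly
equivalent to $k\Delta$ with $k>0$. This is impossible because
$\Delta^2=2-2g<0$.
\end{proof}

\begin{lem}\label{pencil}
Let $P\in C_{g-2}$ be general and let $x,y$ be a basis of $H^0(K(-P))$. Then
the divisor of common zeros of the $1$-forms $x,y$ is $P$, and
$$xH^0(K)+yH^0(K)=H^0(K^2(-P)).$$
Moreover, $\sum\omega_iH^0(K)=H^0(K^2)$ for general
$\omega_1,\omega_2,\omega_3\in H^0(K)$.
\end{lem}

\begin{proof}
The first claim follows from the general position theorem (\cite{ACGH}
p.~109). By the base point free pencil trick, the map
$(x,y):H^0(K)^{\oplus2}\to H^0(K^2(-P))$ has kernel $H^0(\cO(P))=\cc$. Its
target has dimension $2g-1$, so it is onto. If $w\in H^0(K)$ has no zero on
$P$, then $wH^0(K)$ maps onto $H^0(K^2|_P)$. So the triple $x,y,w$ has the
last property, which is an open condition.
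\end{proof}

\subsection{The function $f_E$}

We recall a standard construction (see \cite{B}). Let $E$ be any rank $2$
bundle with $\det E=K$. Since $E^*\otimes K=E$, for every line bundle $L$ we
have
\begin{equation}\label{RR}
H^1(E\otimes L)^*=H^0(E\otimes L^{-1}),\qquad
h^0(E\otimes L)-h^0(E\otimes L^{-1})=2\deg L .
\end{equation}
Locally in $z\in JC$, the cohomology of $E\otimes z$ is the kernel and
cokernel of a square holomorphic matrix $N(z)$. The functions $\det N(z)$
define a section $f_E$, possibly zero, of the determinant line bundle. The
construction commutes with base change and, up to units, does not depend on
the two-term complex used. The determinant line bundle depends only on the
rank and determinant of $E$, and $f_E=F_\xi$ for $E=\xi\oplus K\xi^{-1}$.
Hence $f_E$ is an element of $V$, defined up to a non-zero scalar.

\begin{lem}\label{det}
We have $\mult_zf_E\geq h^0(E\otimes z)$. If $h^0(E\otimes z)=1$, and
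$\sigma,\tau$ generate $H^0(E\otimes z)$ and $H^0(E\otimes z^{-1})$, then
$df_E(z)=c\,\sigma\wedge\tau\in H^0(K)$ with $c\neq0$.
\end{lem}

\begin{proof}
After splitting off an invertible block, we may assume that $N$ has size
$h^0(E\otimes z)$ and vanishes at $z$. This gives the inequality. The
derivative of $N$ in the direction $v\in H^1(\cO)$ is the cup product
$\cup\,v:H^0(E\otimes z)\to H^1(E\otimes z)$. Under \eqref{RR}, the value of
$\sigma\cup v$ on $\tau$ is $\langle\sigma\wedge\tau,v\rangle$.
\end{proof}

\subsection{Bundles with three sections}

Let $e(p,q)$ be the prime form (\cite{F} Ch.~II). It is skew-symmetric,
vanishes only over $\Delta$, and is asymptotic to $\pm(p-q)$ in a local
coordinate. For $f\in V$, the quotient $f(p-q)/e(p,q)^2$ is a meromorphic
section of $K\boxtimes K$.

If $f\in\Gz$, then $f$ vanishes on $C-C$, so along this surface $df$ has the
same factors of automorphy as $f$. Following Gunning \cite{Gu}, we put
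$$T(f)(p,q,\,\cdot\,)=\frac{df(p-q)}{e(p,q)^2}.$$
This section of $(K\boxtimes K)\otimes H^0(K)$ is holomorphic, because $df$
vanishes to order at least $3$ at the origin. We obtain a linear map
$$T:\Gz\lra H^0(K)^{\otimes3},\qquad \ker T=\Gd .$$

\begin{prop}\label{lower}
The image of $T$ contains $\Lambda^3H^0(K)$.
\end{prop}

\begin{proof}
Let $\omega=(\omega_1,\omega_2,\omega_3)$ be a general triple of $1$-forms. It
has no common zero and maps $C$ birationally onto a plane curve. As in
\cite{GI}, define a bundle $E$ with determinant $K$ by
$$0\lra K^{-1}\stackrel{\omega}{\lra}\cO^{\oplus3}\lra E\lra0 .$$
The map $H^1(K^{-1})\to H^1(\cO)^{\oplus3}$ is injective, since its dual is
onto by Lemma~\ref{pencil}. Hence $H^0(E)=\cc^3$. The exterior product of two
sections $\sigma,\tau\in\cc^3$ is the $1$-form $\det(\sigma,\tau,\omega)$, and
the sections vanishing at $p$ are the multiples of the vector $\omega(p)$.

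By \eqref{RR} we get $h^0(E(p))=3$, so $H^0(E(p))=H^0(E)$. For $p\neq q$ it
follows that
$$H^0(E(p-q))=\cc\,\omega(q),\qquad H^0(E(q-p))=\cc\,\omega(p).$$
Thus $f_E\in\Gz$, and Lemma~\ref{det} gives
$$T(f_E)(p,q,r)=c(p,q)\,\det\big(\omega(p),\omega(q),\omega(r)\big),
\qquad c(p,q)\neq0 .$$
Off $\Delta$, the determinant vanishes identically in $r$ only for the
finitely many pairs $(p,q)$ having the same image in $\pp^2$. So $c$ is a
meromorphic function on $C\times C$ with polar divisor supported on $\Delta$,
and it is a non-zero constant by Lemma~\ref{const}. Therefore
$\omega_1\wedge\omega_2\wedge\omega_3\in\im T$, and these tensors span
$\Lambda^3H^0(K)$.
\end{proof}

\section{The span of $\sing$}

Put $n=g-1$ and $X=C_n$, and let $u:X\to\pic^{g-1}(C)$ be the Abel map. Its
differential $du:T_X\to\cO_X^{\oplus g}$ is given by a basis
$\varphi_1,\dots,\varphi_g$ of $H^{1,0}(X)$. Let $Z\subset X$ be the subscheme
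defined by the maximal minors of $du$. Its support is $u^{-1}(\sing)$. We use
three classical facts.

\begin{enumerate}
\item[(a)] For $r\geq1$, the divisors $D\in X$ with $h^0(D)=r+1$ form a set of
dimension at most $g-2-r$ (Martens' theorem, \cite{ACGH} IV.5).
\item[(b)] If $h^0(D)=2$ and $\mu_D:H^0(D)\otimes H^0(K-D)\to H^0(K)$ is
injective, then $Z$ is smooth at $D$ (\cite{ACGH} IV.1).
\item[(c)] The ring $H^*(X,\cc)$ is generated by $H^1(X,\cc)\cong H^1(C,\cc)$
and one class $\gamma$ of type $(1,1)$ (Macdonald \cite{M}).
\end{enumerate}

By (a), $Z$ has codimension at least $2$. The Hilbert--Burch theorem
(\cite{E} Thm.~20.15) then shows that $Z$ is Cohen--Macaulay of pure
codimension $2$, and that $du$ and its minors form an exact sequence
\begin{equation}\label{green}
0\lra T_X\lra\cO_X^{\oplus g}\lra\cI_Z\otimes K_X\lra0 .
\end{equation}
Since $u$ maps $X\setminus Z$ isomorphically onto the smooth locus of
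$\Theta$, adjunction gives $u^*\cO(\Theta)=K_X$.

\begin{lem}\label{reduced}
If $g\geq5$, then $Z$ is reduced.
\end{lem}

\begin{proof}
As $Z$ is Cohen--Macaulay, it suffices to find a smooth point of $Z$ on each
component $Y$. Let $D\in Y$ be general. Then $D$ lies on no other component,
$h^0(D)=2$ by (a), and $D$ is not a theta characteristic because
$\dim Y=g-3\geq2$. Write $D=A+B$, where $B$ is the base divisor of $|D|$, and
let $b=\deg B$. The irreducible set $A+C_b\subset Z$ contains $D$, so it lies
in $Y$.

The class $K-2A$ has degree $2b$ and is neither trivial nor canonical, so
$h^0(K-2A)\leq b$ by Clifford's theorem. For general $B'\in C_b$ we have
$h^0(A+B')=2$ by semicontinuity, and the pencil trick gives
$$\ker\mu_{A+B'}=H^0(K-2A-B')=0 .$$
By (b), $Z$ is smooth at $A+B'$.
\end{proof}

\begin{prop}[cf.~\cite{GI}]\label{upper}
The codimension of $\spansing$ in $V$ is at most
$1+\binom{g+1}2+\binom g3$.
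\end{prop}

\begin{proof}
For $g=3$ the bound is $\dim V$. For $g=4$ it is $\dim V-1$, and $\sing$ is
not empty. So let $g\geq5$.

By the addition formula, $F_\xi(z)=\sum_\nu\theta_\nu(\xi)\theta_\nu(z)$ for
the standard basis $\{\theta_\nu\}$ of second order theta functions. Hence
the codimension in question is the dimension of the space of sections of
$\cO(2\Theta)$ vanishing on the set $\sing$. By Lemma~\ref{reduced}, $u^*$
maps this space to $H^0(\cI_Z\otimes K_X^2)$, and the kernel is $\cc\,\theta^2$.
It remains to show that
\begin{equation}\label{goal}
h^0(\cI_Z\otimes K_X^2)\leq\binom{g+1}2+\binom g3 .
\end{equation}
Tensoring \eqref{green} with $K_X$, we get
$$0\lra\Omega_X^{n-1}\xrightarrow{(\varphi_i\wedge\,\cdot\,)}K_X^{\oplus g}
\lra\cI_Z\otimes K_X^2\lra0 .$$
The image of $H^0(K_X)^{\oplus g}$ is spanned by products of two sections of
$K_X$. By (c), $h^0(K_X)\leq\binom gn=g$, so this image has dimension at most
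$\binom{g+1}2$. The quotient of $H^0(\cI_Z\otimes K_X^2)$ by this image is
$$R=\{\beta\in H^{n-1,1}(X)\mid \varphi_i\wedge\beta=0\text{ for all }i\}.$$
The Poincar\'e dual of $H^{n-1,1}$ is $H^{1,n-1}$, and by (c)
$$H^{1,n-1}=H^{1,0}\cdot H^{0,n-1}+\gamma\cdot H^{0,n-2}.$$
A class in $R$ annihilates the first summand, so it is determined by its
values on the second. Thus $\dim R\leq h^{0,n-2}\leq\binom g{g-3}$, which
proves \eqref{goal}.
\end{proof}

\section{Proof of theorem \ref{A}}

If $\xi\in\sing$, then $h^0(\xi(p-q))\geq1$ for all $p,q$, so both factors of
$F_\xi$ vanish on $C-C$. Hence $\spansing\subset\Gd$.
Propositions~\ref{lower} and~\ref{upper}, together with \eqref{known}, now
give
$$\binom g3\ \leq\ \dim\im T\ =\ \dim\Gz/\Gd\ \leq\ \dim\Gz/\spansing\ \leq\
\binom g3 .$$
Equality holds throughout. Therefore $\im T=\Lambda^3H^0(K)$ and
$\Gd=\spansing$. \qed

\section{Quadrics through the canonical curve}

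\subsection{Restriction to $C_2-C_2$}

Let $f\in\Gf$. Differentiating $f(p+q-r-s)=0$ with respect to $q$ at $q=s$, we
see that the $1$-form $df(p-r)$ vanishes at every $s\in C$. So
$\Gf\subset\Gd$.

For $f\in V$ the expression
\begin{equation}\label{Phi}
\Phi(f)(p,q;r,s)=f(p+q-r-s)
\left(\frac{e(p,q)\,e(r,s)}{e(p,r)\,e(p,s)\,e(q,r)\,e(q,s)}\right)^2
\end{equation}
is a meromorphic section of $K^{\boxtimes4}$, since the factors of automorphy
cancel (cf.~\cite{Gu} and \cite{PP} section~5.3.1). If $f\in\Gd$, the first
factor vanishes doubly along the four diagonals in the denominator, so
$\Phi(f)$ is holomorphic. It is symmetric in $p,q$, vanishes for $p=q$, and is
unchanged when the pairs $(p,q)$ and $(r,s)$ are exchanged. We obtain a linear
map
$$\Phi:\Gd\lra\sym^2I(2),\qquad\ker\Phi=\Gf .$$

\subsection{Bundles with four sections}

Let $E$ be a rank $2$ bundle with $\det E=K$ and $h^0(E)=4$. Choose a basis
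$\sigma_1,\dots,\sigma_4$ of $H^0(E)$ and put
$\sigma_{ij}=\sigma_i\wedge\sigma_j\in H^0(K)$. By the Pl\"ucker relation,
$$Q_E=\sigma_{12}\sigma_{34}-\sigma_{13}\sigma_{24}+\sigma_{14}\sigma_{23}$$
belongs to $I(2)$. This is the quadric of \cite{BV}, and the next statement is
a version of \cite{PP} Prop.~5.12.

\begin{lem}\label{four}
We have $f_E\in\Gd$. If $Q_E\neq0$, then $\Phi(f_E)=c\,Q_E\otimes Q_E$ with
$c\neq0$.
\end{lem}

\begin{proof}
Since $h^0(E(p-q))\geq h^0(E(-q))\geq2$, the first claim follows from
Lemma~\ref{det}. By Laplace expansion, the evaluation map
\begin{equation}\label{ev}
H^0(E)\lra E_p\oplus E_q
\end{equation}
has determinant $2Q_E(p,q)$. Fix $r,s$ with $Q_E(r,s)\neq0$. Then
$H^0(E(-r-s))=0$, so by \eqref{RR} we have $H^1(E(r+s))=0$ and
$H^0(E(r+s))=H^0(E)$. Hence, as long as $p,q,r,s$ are distinct, the complex
\eqref{ev} computes the cohomology of $E(r+s-p-q)$. On this open subset of
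$C\times C$ the meromorphic function
$$(p,q)\longmapsto\Phi(f_E)(r,s;p,q)\,/\,Q_E(p,q)$$
is therefore a unit. It has no pole along the curves where $p$ or $q$ equals
$r$ or $s$, because $Q_E$ does not vanish identically on them. By
Lemma~\ref{const} it is a non-zero constant. So $\Phi(f_E)$ is a non-zero
element of $I(2)\otimes Q_E$, and we conclude by symmetry.
\end{proof}

\subsection{Petri's basis}

Choose general points $p_1,\dots,p_g\in C$ and a basis
$\omega_1,\dots,\omega_{g-2},x,y$ of $H^0(K)$ dual to them. Put
$P=p_1+\dots+p_{g-2}$. In the rest of this section the indices $i,j,k,l$ run
from $1$ to $g-2$. For $i\neq j$ the product $\omega_i\omega_j$ vanishes on
$P$, so Lemma~\ref{pencil} provides $\eta_{ij},\nu_{ij}\in H^0(K)$ with
$$Q_{ij}=Q_{ji}=\omega_i\omega_j-x\eta_{ij}-y\nu_{ij}\in I(2).$$
These quadrics are independent modulo $(x,y)$, and
$\dim I(2)=\binom{g-2}2$ by Noether's theorem. So they form a basis, and
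$Q_{ij}$ is the only element of $I(2)$ congruent to $\omega_i\omega_j$ modulo
$(x,y)$.

\begin{lem}\label{petri}
If $C$ is neither trigonal nor a plane quintic, then $Q_{ij}$ is smooth at
$p_k$ for all distinct $i,j,k$.
\end{lem}

\begin{proof}
Suppose that, for general points, this fails for one triple of indices.
Permuting the points, we see that it fails for every triple. The
differentials at $p_k$ of the elements of $I(2)$ are then spanned by those of
the $g-3$ quadrics $Q_{kj}$. But by Petri's theorem (\cite{ACGH} III.3),
$I(2)$ generates the ideal of the canonical curve. So these differentials
span the conormal space, which has dimension $g-2$, a contradiction.
\end{proof}

\subsection{Proof of theorem \ref{B}}

We must show that $\Phi$ is onto. Assume first that $C$ is not a plane
quintic. Let $S$ be a non-empty proper subset of $\{1,\dots,g-2\}$, and
consider all pairs
$$a=\sum_{i\in S}a_i\omega_i,\qquad b=\sum_{j\notin S}b_j\omega_j .$$
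Put $\eta=\sum a_ib_j\eta_{ij}$ and $\nu=\sum a_ib_j\nu_{ij}$. The quadric
$$Q_{a,b}=\sum a_ib_jQ_{ij}=ab-x\eta-y\nu\in I(2)$$
is the Pfaffian of
$$M=\begin{pmatrix}0&a&x&y\\-a&0&-\nu&\eta\\-x&\nu&0&b\\-y&-\eta&-b&0
\end{pmatrix}:\cO^{\oplus4}\lra K^{\oplus4}.$$
Let $U$ be the open set of pairs $(a,b)$ such that $a,b\neq0$ and $M$ vanishes
nowhere on $C$. On $C\times U$ the matrix $M$ has constant rank $2$, so
$E=\cO^{\oplus4}/\ker M$ is a family of rank $2$ bundles, generated by four
sections $\sigma_1,\dots,\sigma_4$. The alternating form $M$ identifies
$\det E$ with $K$, and the exterior products of these sections with the
entries of $M$. The four sections are independent, because the products
$a,x,y$ of $\sigma_1$ with the other three are.

Consider the pair $(a,b)=(\omega_i,\omega_j)$ with $i\in S$ and $j\notin S$. A
zero of $M$ would be a point $p_k$, $k\neq i,j$, at which $Q_{ij}$ is
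singular. So this pair lies in $U$ by Lemma~\ref{petri}. The zero divisor of
$\sigma_1$ is the divisor of common zeros of $\omega_i,x,y$, namely $D=P-p_i$.
The exact sequence
$$0\lra\cO(D)\lra E\lra K(-D)\lra0$$
gives $h^0(E)\leq1+3=4$.

By semicontinuity, $h^0(E)=4$ for general $(a,b)$, and then
$Q_E=Q_{a,b}\neq0$. By Lemma~\ref{four}, $Q_{a,b}\otimes Q_{a,b}\in\im\Phi$
for general $(a,b)$, hence for all $(a,b)$. Taking the coefficient of
$a_ia_kb_jb_l$ and varying $S$, we find
$$Q_{ij}\cdot Q_{kl}+Q_{il}\cdot Q_{kj}\in\im\Phi\qquad
\text{whenever }\{i,k\}\cap\{j,l\}=\emptyset ,$$
where the dot is the product in $\sym^2I(2)$. The case $i=k$ gives every
product of two basis elements sharing an index. For four distinct indices we
get the pairwise sums of $Q_{ij}\cdot Q_{kl}$, $Q_{ik}\cdot Q_{jl}$ and
$Q_{il}\cdot Q_{jk}$, and hence each of these products. So $\Phi$ is onto.

\bigskip

Now let $C\subset\pp^2$ be a smooth quintic and $H=\cO_C(1)$, so that $K=H^2$.
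A point of $H^0(K)^*$ is a symmetric $3\times3$ matrix $A$, and the points of
the canonical curve have rank $1$. The six entries of the adjugate matrix
$\adj A$ are independent quadrics, so they form a basis of $I(2)$. We
identify $\sym^2\cc^3$ with $I(2)$ by sending $pq$ to the quadric
$A\mapsto(\adj A)(p,q)$.

For distinct $p,q\in C$ take $E=H(p-q)\oplus H(q-p)$. By Riemann--Roch,
$H^0(H(p))=H^0(H)$. So the sections of the two summands are the linear forms
vanishing at $q$ and at $p$, with bases $\ell,v$ and $\ell,w$ say. Then
$Q_E=\pm(\ell^2\cdot vw-\ell v\cdot\ell w)$, which is a non-zero multiple of
$pq$.

By Lemma~\ref{four}, a linear form annihilating $\im\Phi$ is thus a quadratic
form $G$ on $\sym^2\cc^3$ with $G(pq)=0$ for all $p,q\in C$. Since $C$ lies on
no conic, $G(pq)=0$ for all $p,q\in\cc^3$. These products fill an irreducible
cubic hypersurface, so $G=0$. \qed

\section{Functions of multiplicity six}

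\subsection{Proof of theorem \ref{Cthm} (1)}

For $f\in\Gz$ let $f_4\in\sym^4H^0(K)$ be the quartic term of $f$ at the
origin. As $f$ is even, it lies in $\Gt$ if and only if $f_4=0$. We claim
that
\begin{equation}\label{quartic}
m(\Phi(f))=4f_4\qquad\text{for all }f\in\Gd .
\end{equation}
As in \cite{PP}, Theorem~\ref{A} (2) reduces this to $f=F_\xi$ with
$\xi\in\sing$. If $h^0(\xi)\geq3$, both sides vanish.

If $h^0(\xi)=2$, let $Q\neq0$ be the quadratic term of $\theta$ at $\xi$, so
that $f_4=Q^2$. By the Riemann--Kempf theorem (\cite{ACGH} VI.2), $Q$ is a
multiple of $Q_E$ for $E=\xi\oplus K\xi^{-1}$. Hence $\Phi(f)=c\,Q\otimes Q$
by Lemma~\ref{four}. To find $c$, fix $p,q$ with $Q(p,q)\neq0$ and put
$r=p-\varepsilon$, $s=q-\delta$ in local coordinates. The leading term of
$f(p+q-r-s)$ is
$$Q(\varepsilon p+\delta q)^2=4\varepsilon^2\delta^2Q(p,q)^2 .$$
By \eqref{Phi} it is also $c\,\varepsilon^2\delta^2Q(p,q)^2$. So $c=4$, which
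proves \eqref{quartic}.

It follows that $\Gt\cap\Gd=\Phi^{-1}(\ker m)$. Since $\ker\Phi=\Gf$, and
$\Phi$ is onto when $C$ is not trigonal, part (1) is proved. \qed

\subsection{Proof of theorem \ref{Cthm} (2)}

\begin{lem}\label{rank}
For a general curve of even genus $g\geq4$ we have
$$\dim\sym^4H^0(K)\leq\rk m+6g^2 .$$
\end{lem}

\begin{proof}
In a family of non-hyperelliptic curves $\dim I(2)$ is constant, so $\rk m$ is
lower semicontinuous and one example suffices. Let $g=2k$, and take a smooth
curve in $\pp^1\times\pp^1$ of degree $k+1$ in the coordinate $t$ and degree
$3$ in the coordinate $w$. Its canonical bundle is very ample, and $H^0(K)$
has the basis
$$(z_1,\dots,z_g)=(1,\,w,\,t,\,tw,\,\dots,\,t^{k-1},\,t^{k-1}w).$$
Since $z_{i+2}=tz_i$, the quadric $z_iz_j-z_{i+2}z_{j-2}$ lies in $I(2)$ for
$j\geq i+3$. Its leading monomial in the lexicographic order is $z_iz_j$.
Therefore a monomial $z_az_bz_cz_d$ with $a\leq b\leq c\leq d$ is the leading
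monomial of an element of $\im m$ whenever $c-a\geq3$ and $d-b\geq3$.

Every other quartic monomial is the product of a variable and a cubic monomial
whose indices differ by at most $2$. There are at most $6g$ such cubic
monomials, hence at most $6g^2$ such quartic ones.
\end{proof}

Let $C$ be general of even genus $g\geq40$. It is not trigonal, so
Theorems~\ref{A} and~\ref{B} give
$$\dim\Gz/\Gf=\binom g3+\dim\ker m+\rk m .$$
The map $f\mapsto f_4$ embeds $\Gz/\Gt$ in $\sym^4H^0(K)$, so
$\dim\Gz/\Gt\leq\rk m+6g^2$ by Lemma~\ref{rank}. Subtracting, we get
$$\dim\Gt/\Gf-\dim\ker m\ \geq\ \binom g3-6g^2\ =\ \frac{g(g^2-39g+2)}6\ >\ 0 .$$
By part (1), $\Gt$ cannot be contained in $\Gd$. \qed

\section{Concluding remarks}

\noindent
{\bf 1.} At no point did we check directly that $T(f)$ is skew-symmetric for
every $f\in\Gz$. This result of Gunning \cite{Gu}, which supplies the upper
bound for $\dim\Gz/\Gd$ in \cite{PP}, follows from the count in section~4.

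\bigskip
\noindent
{\bf 2.} In \cite{PP}, section~6.1, the inclusion $\Gt\subset\Gd$ is deduced
from the second and third derivatives of a four-point identity, read as two
linear equations in two unknowns. The third derivative also contains terms
involving the second derivative of the Abel map, which that system omits.
This appears to be the source of the disagreement with
Theorem~\ref{Cthm}~(2). We have not tried to find the smallest genus in which
the inclusion fails.

\end{document}
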